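# Short water waves and surface-piercing cylinders of arbitrary section: the reflection and transmission coefficients at any order

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Motivations and setting of the problem

A fixed cylinder that pierces the surface of deep water, such as a breakwater or a ship's section, reflects short waves almost entirely. Since these waves decay exponentially with depth, one might expect the transmitted wave to be exponentially small. In general it is only algebraically small. We determine its asymptotic behavior for an arbitrary cross-section.

Let $z=x+\mathrm iy$, where $y$ is the depth. The water occupies a connected Lipschitz domain $W\subset\{y>0\}$ that coincides with the half-plane outside a disc. The free surface is
$$F=\{(x,0): x\notin[x_1,x_2]\cup\dots\cup[x_{J-1},x_J]\},\qquad x_1<\dots<x_J,\quad J\text{ even},$$
and $W$ coincides with the half-plane near each point of $F$. The rigid boundary $\Sigma=\partial W\setminus F$ may include submerged bodies.

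At the contact point $z_j=(x_j,0)$ we use the polar coordinates given by $(-1)^j(x-x_j)=r\cos\theta$ and $y=r\sin\theta$. Our only smoothness assumption is that, near $z_j$,
$$W=\{0<\theta<\Theta_j(r)\},\qquad \Theta_j\text{ is }C^\infty\text{ up to }r=0,\qquad \alpha_j:=\Theta_j(0)\in(0,\pi].$$

For a wave number $K>0$, the velocity potential satisfies
$$\Delta u=0\ \text{ in }W,\qquad Ku+\partial_yu=0\ \text{ on }F,\qquad \partial_nu=0\ \text{ on }\Sigma.\tag{1.1}$$
By a *solution* we mean a weak solution that is $H^1$ on bounded sets and bounded near infinity.

When $J=2$, we take $x_2=-x_1=L$. The reflection and transmission coefficients $R$ and $T$ are defined by
$$u(x,0)=\begin{cases}e^{\mathrm iKx}+Re^{-\mathrm iKx}+o(1),&x\to-\infty,\\ Te^{\mathrm iKx}+o(1),&x\to+\infty.\end{cases}\tag{1.2}$$
The short-wave problem is to find their behavior as $K\to\infty$.

**Notations:**

- $\mathbb N=\{0,1,\dots\}$, $\varepsilon=1/K$ and $\langle x\rangle=1+|x|$.
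- $\mu_j=\pi/(2\alpha_j)\ge\frac12$ and $\delta_j=\frac\pi4(\mu_j-1)$. The index $j$ is dropped when the contact point is fixed.
- $\mathbb P=\mathbb N+\mu_1\mathbb N+\dots+\mu_J\mathbb N$, which is a locally finite set.
- $\sigma$ denotes a small positive number whose value may change.

### 1.2 State of the art

For the half-immersed circle of radius $L$, Ursell [Urs61] proved
$$T\sim\frac{2\mathrm i}{\pi(KL)^4}\,e^{-2\mathrm iKL}\tag{1.3}$$
by iterating an integral equation. Holford [Hol64] and Leppington [Lep68] treated the flat dock, also by integral equations.

Other families of sections were studied with formal matched asymptotic expansions, notably by Leppington [Lep72–73] and Alker [Alk77]. The mechanism that we justify comes from this literature: the incident wave creates a non-oscillating field that passes under the body and generates a new wave at the opposite contact point. To our knowledge, even the order of magnitude of $T$ had not been proved for a general section.

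The local model at a contact point is the sloping beach problem [Lew46, Sto47, Pet52]. Levitin, Parnovski, Polterovich and Sher [LevParPolShe22] used it to prove two-term asymptotics for sloshing eigenvalues, with angles at most $\pi/2$. They treat the algebraic tail of the beach solution as an error term. Here that tail carries the transmitted wave, and it vanishes identically when $\alpha=\pi/(2n)$.

Uniqueness for (1.1) is known under geometric conditions that go back to John, see [KuzMazVai02]. Resolvent bounds were recently obtained for hulls that are graphs over their waterline [MaiOcqTuc26]. For two bodies, McIver [McI96] showed that trapped modes can exist. The known criteria that exclude them restrict the geometry or confine $K$ to certain intervals [KuzMazVai02].

### 1.3 Statement of the main results

**Definition 1.1: constants of a contact point.**

- If $\mu\notin\mathbb N$, we set $\nu=\mu$ and $c=\sqrt\mu/\Gamma(1-\mu)$.
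- If $\mu=n\in\mathbb N$, we call the angle *exceptional*. We fix an integer $m\ge1$ such that $\Theta(r)=\alpha+\beta r^m+O(r^{m+1})$, with $\beta\ne0$ if possible. We set $\nu=n+m$ and
$$c=\frac{2\beta}{\pi}\sum_{l=1}^n l\,(m+l)!\,Q_l\,\Pi(m+l),\qquad \Pi(s)=\prod_{l=1}^{n-1}2\cos\alpha(s+l),\tag{1.4}$$
where $Q_n=1$ and
$$Q_{l-1}\cos(l-1)\alpha=-l\,Q_l\sin l\alpha.\tag{1.5}$$

The sum (1.4) simplifies for vertical walls and for walls with non-zero curvature $2\beta$:
$$c=\frac2\pi(m+1)!\,\beta\quad\text{if }n=1,\qquad\quad c=(-1)^{n-1}\frac{4n^{3/2}\,n!}{\pi\sin\alpha}\,\beta\quad\text{if }m=1.\tag{1.6}$$
Indeed, for $m=1$ only $l=n-1$ and $l=n$ contribute, with $Q_{n-1}=-n/\sin\alpha$ and $\Pi(n)=\Pi(n+1)\sin\alpha=(-1)^{n-1}\sqrt n$.

The global shape enters through one harmonic function per contact point. Let $G_k$ vanish on $F$, satisfy the Neumann condition on $\Sigma$, behave like $r^{-\mu_k}\sin\mu_k\theta$ at $z_k$, and be bounded elsewhere. For $j\neq k$, we define $\gamma_{kj}$ by
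$$G_k=\gamma_{kj}\,r^{\mu_j}\sin\mu_j\theta+o(r^{\mu_j})\quad\text{at }z_j.$$
Lemma 3.2 shows that $\gamma_{kj}=\gamma_{jk}>0$.

**Theorem 1.2: the short-wave problem.** *Let $J=2$. For $K$ large enough, (1.1)–(1.2) has a unique solution. There exist polynomials $R_q$ and $T_q$, $q\in\mathbb P$, such that for every $N$,*
$$e^{2\mathrm iKL}R=\sum_{q\le N}\frac{R_q(\ln K)}{K^{q}}+O(K^{-N}),\qquad e^{2\mathrm iKL}T=\sum_{q\le N}\frac{T_q(\ln K)}{K^{q}}+O(K^{-N}).$$
*Moreover $R_0=e^{2\mathrm i\delta_1}$ and*
$$\boxed{\,T=\frac{e^{\mathrm i(\delta_1+\delta_2-2KL)}}{K^{\nu_1+\nu_2}}\Big(2\pi\mathrm i\,\gamma_{12}\,c_1c_2+O(K^{-\sigma})\Big).}\tag{1.7}$$

**Remarks:**

- Formula (1.7) gives the exact order of $T$ whenever $c_1c_2\neq0$. This covers all non-exceptional angles, all walls with non-zero curvature at the waterline, and all vertical walls that are not straight to infinite order.
- If one wall has an exceptional angle and is straight to infinite order, then every $m$ is admissible and $T=O(K^{-\infty})$.
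- When $n\ge2$ and $m\ge2$, (1.7) still holds, but we do not prove that the sum in (1.4) is always non-zero.

**Example:** For a circular segment with contact angle $\alpha$, we have $G_1=(2L)^{-\mu}\operatorname{Im}\big(\frac{z-L}{z+L}\big)^\mu$, so $\gamma_{12}=(2L)^{-2\mu}$. If $\mu\notin\mathbb N$, this gives
$$|T|\sim\frac{2\pi\mu}{\Gamma(1-\mu)^2}\,(2KL)^{-\pi/\alpha}.$$
For the half-immersed circle, $n=m=1$, $\beta=1/(2L)$ and $c=2/(\pi L)$, and (1.7) is exactly Ursell's formula (1.3).

**Theorem 1.3: two bodies trap no short waves.** *Let $J=4$, let $W$ be simply connected, and assume $c_1c_2c_3c_4\ne0$. For $K$ large enough, the only solution of (1.1) such that $u(x,0)\to0$ as $|x|\to\infty$ is $u=0$.*

Section 2 introduces the corner singularities, and Section 3 solves the two model problems. Section 4 builds the matched expansion and computes its first non-zero terms. Section 5 proves the error estimates, and Section 6 deduces the two theorems.

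We use the algebraic bookkeeping of Baudet [Bau26]: singularities are graded by their degree, operators that shift the degree are inverted by formal geometric series, and matching is an identity between double formal series.

## 2 Quasi-homogeneous corner singularities

Fix a contact point. Let $\eta\in C^\infty([0,\alpha])$ be equal to $0$ on $[0,\alpha/2]$ and to $1$ near $\alpha$. For $r\le r_0$, with $r_0$ small, the change of variable
$$\theta=\vartheta+(\Theta(r)-\alpha)\,\eta(\vartheta)$$
turns $W$ into the sector $0<\vartheta<\alpha$. Problem (1.1) becomes $(\mathcal L+\varepsilon\mathcal N)u=0$, where
$$\mathcal Lu=\big(r^2\Delta u,\ (\partial_\theta u-r^2\Theta'\partial_ru)|_{\Sigma},\ u|_{F}\big),\qquad \mathcal Nu=\big(0,\,0,\,r^{-1}\partial_\vartheta u|_{\vartheta=0}\big).$$

In the variables $(r,\vartheta)$, $\mathcal L$ is a polynomial in $r\partial_r$ and $\partial_\vartheta$ whose coefficients are smooth up to $r=0$. We write its Taylor series as $\sum_{l\ge0}\mathcal L_l$, where $\mathcal L_l$ includes the factor $r^l$. Then
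$$\mathcal L_0u=\big((r\partial_r)^2u+\partial_\vartheta^2u,\ \partial_\vartheta u|_{\vartheta=\alpha},\ u|_{\vartheta=0}\big),$$
and $\mathcal L=\mathcal L_0$ for $\vartheta\le\alpha/2$. In the variable $\rho=r/\varepsilon$, the operator $\mathcal L+\varepsilon\mathcal N$ has the expansion $\mathcal M+\sum_{l\ge1}\varepsilon^l\mathcal L_l$, where $\mathcal M=\mathcal L_0+\mathcal N$.

**Definition 2.1.** For $d\in\mathbb R$, $\mathcal A_d$ is the space of finite sums $r^d\sum_\ell\varphi_\ell(\vartheta)\ln^\ell r$ with $\varphi_\ell\in C^\infty([0,\alpha])$. Triples of data of degree $d$ are defined likewise.

A function *has an expansion* at $0$ (resp. at $\infty$) if it is asymptotic to a series of such terms whose degrees form a locally finite set, bounded from below (resp. above). Its *degrees* are those of the non-zero terms.

Expansions and $O$-estimates in a sector are always required to remain valid after applying powers of $r\partial_r$ and $\partial_\vartheta$. The operator $\mathcal L_l$ raises the degree by $l$, and $\mathcal N$ lowers it by $1$. When $d$ is an odd multiple of $\mu$, we set $\phi_d=r^d\sin(|d|\vartheta)$.

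**Lemma 2.2.** *$\mathcal L_0$ maps $\mathcal A_d$ onto the triples of degree $d$. Its kernel is $\mathbb C\phi_d$ if $d$ is an odd multiple of $\mu$, and $\{0\}$ otherwise.*

*Proof:* The equation is the triangular system
$$\varphi_\ell''+d^2\varphi_\ell=f_\ell-2d(\ell+1)\varphi_{\ell+1}-(\ell+1)(\ell+2)\varphi_{\ell+2},$$
with $\varphi_\ell(0)$ and $\varphi_\ell'(\alpha)$ prescribed. If $\cos d\alpha\ne0$, each line has a unique solution. Otherwise, each line has one solvability condition. Since $d\ne0$, it is met by adding to $\varphi_{\ell+1}$ exactly one multiple of $\sin d\vartheta$. Only the multiple in $\varphi_0$ remains free. ∎

We will also use the bracket
$$[u,v](r)=\int_0^\alpha(u\,\partial_rv-v\,\partial_ru)\,r\,\mathrm d\vartheta,\qquad\text{which satisfies}\quad[\phi_{-\mu},\phi_\mu]=\frac\pi2.\tag{2.1}$$

## 3 Existence and uniqueness for model problems

### 3.1 The far field problem

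Let $\mathcal O$ be the space of harmonic functions in $W$ that:

- are locally $H^1$ and satisfy the Neumann condition on $\Sigma$, away from the contact points;
- have an expansion at each contact point;
- are smooth up to $F$, and are smooth and zero at infinity in the variable $1/(z+\mathrm i)$.

In particular, $u\in\mathcal O$ satisfies $u=O(|z|^{-1})$ and $\nabla u=O(|z|^{-2})$ at infinity.

We use Kondrat'ev's theorem [Kon67, KozMazRos97] in the following form. If $u$ is an $H^1$ weak solution near a contact point, and its data $\mathcal Lu$ have an expansion with positive degrees, then so does $u$.

**Proposition 3.1.** *Let $g$ be smooth on $F\cup\{\infty\}$, zero at infinity, and have expansions at the contact points. For each $j$, let $\Psi_j$ be a finite sum of terms of degree $\le0$ such that $\mathcal L\Psi_j-(0,0,g)$ has only positive degrees.*

1. *There is a unique $u\in\mathcal O$ with $u|_F=g$ whose part of degree $\le0$ at each $z_j$ is $\Psi_j$. Each degree of $u$ at $z_j$ lies in $d+\mathbb N$, where $d$ is a degree of $\Psi_j$, a degree of $g$, or a positive odd multiple of $\mu_j$.*
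2. *If $u\in\mathcal O$ vanishes on $F$ and its degrees at each $z_j$ are greater than $-\mu_j$, then $u=0$.*

*Proof:* The map $z\mapsto1/(z+\mathrm i)$ sends $W$ to a bounded Lipschitz domain. After subtracting truncations of the $\Psi_j$, we obtain a mixed problem. Its interior, Neumann and Dirichlet data are $O(r^{\sigma-2})$, $O(r^{\sigma-1})$ and $O(r^\sigma)$ respectively. By the Lax–Milgram theorem it has a unique $H^1$ solution, and Kondrat'ev's theorem gives the expansions. The degrees follow by inserting these expansions in the equation and using Lemma 2.2.

In item 2, the lowest term at $z_j$ lies in $\ker\mathcal L_0$, so its degree is at least $\mu_j$. The uniqueness in item 1 applies. ∎

By Lemma 2.2, we can add to $\phi_{-\mu_k}$ terms of degrees $1-\mu_k,\,2-\mu_k,\dots$ so as to obtain an admissible $\Psi_k$ for $g=0$. Taking $\Psi_j=0$ for $j\neq k$ then defines $G_k$.

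Let $\zeta$ be a conformal or anticonformal map from a neighborhood of $z_j$ in $W$ to a half-disc, sending $z_j$ to $0$ and $F$ to the positive axis. Warschawski's theorem [Pom92, Theorem 3.9] gives $|\zeta|\asymp r^{2\mu_j}$. By reflection, any real $u\in\mathcal O$ that vanishes on $F$ has the local form
$$u=\sum_{l\text{ odd},\ l\ge l_0}g_l\operatorname{Im}\zeta^{l/2}.\tag{3.1}$$

**Lemma 3.2.** *For $j\ne k$, we have $\gamma_{kj}=\gamma_{jk}>0$.*

*Proof:* The symmetry follows from Green's formula for $G_j$ and $G_k$, together with (2.1).

The expansion of $G_k$ shows that $G_k\ge0$ near $z_k$. Its negative part is therefore an admissible test function, and it vanishes. In (3.1) at $z_j$, the lowest non-zero term must then be non-negative, which forces $g_1>0$. Hence $G_k$ is not $o(r^{\mu_j})$, and $\gamma_{kj}>0$. ∎

### 3.2 The sloping beach solution

We now work in the infinite sector, with $X+\mathrm iY=\rho e^{\mathrm i\vartheta}$. Let $\mathcal I$ be the space of smooth functions on $\{\rho>0,\ 0\le\vartheta\le\alpha\}$ that have an expansion at infinity and are equal to a constant plus $O(\rho^\sigma)$ at $0$.

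Let $\chi_\infty(\rho)$ be a smooth function equal to $0$ near $0$ and to $1$ for $\rho\ge1$. Let $\kappa(\vartheta)$ be smooth, equal to $1$ near $0$ and supported in $[0,\alpha/2)$. The outgoing and incoming waves are
$$E^\pm=\chi_\infty(\rho)\,\kappa(\vartheta)\,e^{\pm\mathrm iX-Y}.$$
They satisfy both boundary conditions, $\mathcal ME^\pm=O(\rho^{-\infty})$, and $\mathcal L_lE^\pm=0$ for $l\ge1$.

**Lemma 3.3.** *Let $u=aE^-+bE^++U$ and $u'=a'E^-+b'E^++U'$, with $U,U'\in\mathcal I$. Assume that $u$ and $u'$ are harmonic for $\vartheta<\alpha/2$ and satisfy the free surface condition. Then, as $\rho\to\infty$,*
$$[u,u']=\mathrm i(ab'-ba')+[U,U']+O(\rho^{-\infty}).$$

*Proof:* For $\rho\geq1$, we have
$$[E^-,E^+]=\int_0^\alpha2\mathrm i\,\kappa^2\,e^{-2\rho\sin\vartheta}\rho\cos\vartheta\,\mathrm d\vartheta=\mathrm i+O(\rho^{-\infty}).$$

By Green's formula, $[E^\pm,U]=C_0+O(\rho^{-\infty})$ for some constant $C_0$. On the other hand, $e^{\mp\mathrm i\rho}E^\pm$ is bounded by $e^{-\rho\sin\vartheta}$, and each derivative in $\rho$ multiplies it by $O(\vartheta)$. So the $l$-th derivative of $e^{\mp\mathrm i\rho}[E^\pm,U]$ is $O(\rho^{C-l})$, with $C$ independent of $l$. This forces $C_0=0$. The same holds for $U'$. ∎

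Let $S_2$ be the double sine function with periods $1$ and $2\mu$. We use the following standard facts [Rui97, KurKoy03].

- Its zeros are $-\mathbb N-2\mu\mathbb N$ and its poles are $1+2\mu+\mathbb N+2\mu\mathbb N$.
- $S_2(s)=2\sin(\alpha s)\,S_2(s+1)=2\sin(\pi s)\,S_2(s+2\mu)$.
- $S_2(\mu)=\sqrt2$ and $S_2(2\mu)=(2\mu)^{-1/2}$.
- As $\operatorname{Im}s\to\pm\infty$ in a vertical strip, $\log S_2(s)=\pm\frac{\mathrm i\alpha}2\big[(s-\mu-\frac12)^2-\frac{1+4\mu^2}{12}\big]+O(e^{-\sigma|\operatorname{Im}s|})$.

Hence $V(s)=S_2(s+\mu)/S_2(s+2\mu)$ is holomorphic for $-2\mu<\operatorname{Re}s<1+\mu$, and has no zero for $-\mu<\operatorname{Re}s<1$. It satisfies
$$V(s+1)=-\tan(\alpha s)V(s),\qquad V(\mu)=\frac{\sin\pi\mu}{\sqrt\mu},\tag{3.2}$$
$$V(s)=2\cos\Big(\frac{\pi s}2+\delta\Big)\big(1+O(e^{-\sigma|\operatorname{Im}s|})\big)\quad\text{as }|\operatorname{Im}s|\to\infty.\tag{3.3}$$

We denote by $\widehat U(s)=\int_0^\infty\rho^{s-1}U\,\mathrm d\rho$ the Mellin transform. The next solution is classical [Pet52], and its study by Mellin transform goes back at least to [Ehr87]. We derive it because we need the exact coefficient of its tail.

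**Proposition 3.4.** *There is a solution of $\mathcal MP=0$ of the form $P=\frac12(e^{-\mathrm i\delta}E^-+e^{\mathrm i\delta}E^+)+\widetilde P$, with $\widetilde P\in\mathcal I$, such that:*

1. *If $\mu\notin\mathbb N$, the highest term of $\widetilde P$ at infinity is $c\,\phi_{-\mu}$.*
2. *If $\mu\in\mathbb N$, then $\widetilde P=O(\rho^{-\infty})$ and $\widehat P(s,\alpha)=\Gamma(s)\Pi(s)$.*

*Proof:* For $\vartheta>0$, define $P$ as the inverse Mellin transform, on the line $\operatorname{Re}s=\frac14$, of
$$\widehat P(s,\vartheta)=\tfrac12\Gamma(s)V(s)\,\frac{\cos s(\alpha-\vartheta)}{\cos s\alpha}.$$
It is harmonic and satisfies the Neumann condition at $\vartheta=\alpha$.

The transform of $\kappa\,e^{-Y}\cos(X+\delta)$ is $\kappa\,\Gamma(s)\cos\big(s(\frac\pi2-\vartheta)+\delta\big)$. By (3.3), the difference of the two transforms decays exponentially in vertical strips. The decay is uniform for $\vartheta\in[0,\alpha]$ and holds for all derivatives in $\vartheta$. So $P$ is smooth up to $\vartheta=0$, and we may shift the contour for the difference.

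At $\vartheta=0$, both transforms are holomorphic for $0<\operatorname{Re}s<1+\mu$. Both satisfy $\widehat U(s+1,0)+\partial_\vartheta\widehat U(s,0)=0$, the first one by (3.2). This gives the free surface condition.

Shifting the contour to the left shows that $P$ is a constant plus $O(\rho^\sigma)$ at $0$. Shifting it to the right gives the expansion of $\widetilde P$. The first possible pole is $s=\mu$, and it contributes
$$\frac{\Gamma(\mu)V(\mu)}{2\alpha}\,\phi_{-\mu}=\frac{\sqrt\mu}{\Gamma(1-\mu)}\,\phi_{-\mu}.$$
If $\mu\in\mathbb N$, then $V(s)=2\cos(\alpha s)\Pi(s)$, so there is no pole with $\operatorname{Re}s>0$. ∎

### 3.3 The near field problem

We call a triple $D=(f,h,g)$ *admissible* if it is smooth for $\rho>0$, has an expansion at infinity, and satisfies $f,\,h,\,\rho g=O(\rho^\sigma)$ at $0$.

**Proposition 3.5.**

1. *Let $A\in\mathbb C$ and $U\in\mathcal I$ satisfy $\mathcal M(AE^++U)=0$. If all the degrees of $U$ are less than $\mu$, then $A=0$ and $U=0$.*
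2. *Let $D$ be admissible with degrees $\le0$. Then $\mathcal M(AE^++U)=D$ for some $A\in\mathbb C$ and $U\in\mathcal I$. Each degree of $U$ lies in $d-\mathbb N$, where $d$ is a degree of $D$ or a negative odd multiple of $\mu$.*

*Proof:* **Step 1: uniqueness.** The highest term of $U$ lies in $\ker\mathcal L_0$, so $U=O(\rho^{-\mu})$. For $u=AE^++U$, Green's formula gives $[\bar u,u]=0$, while Lemma 3.3 gives $[\bar u,u]\to\mathrm i|A|^2$. Thus $A=0$.

Multiplying the equation by $\rho\partial_\rho\bar U$ and integrating, we get
$$\int_0^\rho|U(t,0)|^2\,\mathrm dt=\rho|U(\rho,0)|^2+\int_0^\alpha\big(|\rho\partial_\rho U|^2-|\partial_\vartheta U|^2\big)\,\mathrm d\vartheta.$$
The right-hand side tends to $0$, because $U(\rho,0)=-\rho^{-1}\partial_\vartheta U(\rho,0)=O(\rho^{-1-\mu})$. So $U$ has zero Cauchy data on $\vartheta=0$, and $U=0$.

**Step 2: reduction to rapidly decreasing data.** Let $\mathcal R$ be a right inverse of $\mathcal L_0$ that preserves degrees. Since $\mathcal N$ lowers the degree, $\sum_{l\ge0}(-\mathcal R\mathcal N)^l\mathcal RD$ is a well-defined formal series, and it solves the equation formally. By Borel's lemma it is the expansion of an element of $\mathcal I$. After subtracting that element, we may assume $D=O(\rho^{-\infty})$.

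**Step 3: solution without a wave, under one linear condition.** Take $\sigma<\frac12$. For $\operatorname{Re}s>-\sigma$, let $w(s,\cdot)$ solve
$$(\partial_\vartheta^2+s^2)w=\widehat f,\qquad \partial_\vartheta w(s,\alpha)=\widehat h,\qquad w(s,0)=0.$$
It is meromorphic with possible poles at $\mu,3\mu,\dots$, and it decreases rapidly in vertical strips. We look for
$$\widehat U=w+\tau(s)\frac{\cos s(\alpha-\vartheta)}{\cos s\alpha}.$$
The free surface condition becomes
$$\tau(s+1)+s\tan(\alpha s)\,\tau(s)=\Xi(s):=\widehat g(s+1)-\partial_\vartheta w(s,0).\tag{3.4}$$

By (3.2), $\tau_0=\Gamma V$ solves the homogeneous equation. By (3.3), $|\tau_0(s)|\asymp|\operatorname{Im}s|^{\operatorname{Re}s-1/2}$ at infinity. So $\Xi(s)/\tau_0(s+1)$ is holomorphic and rapidly decreasing for $-\sigma<\operatorname{Re}s<0$. It is therefore the transform of a smooth function $\psi$ such that $\psi(t)=O(t^{\sigma'})$ on $(0,\infty)$, for every $\sigma'\in(0,\sigma)$. The number $\Lambda(D):=\psi(1)$ depends linearly on $D$.

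Assume $\Lambda(D)=0$. Then $\psi_1(t)=\psi(t)/(t-1)$ is smooth. Its transform is holomorphic and rapidly decreasing for $-\sigma<\operatorname{Re}s<1$, and $\widehat\psi_1(s+1)-\widehat\psi_1(s)=\widehat\psi(s)$. Hence $\tau=\tau_0\widehat\psi_1$ solves (3.4) for $-\sigma<\operatorname{Re}s<0$.

Equation (3.4) then continues $\tau$ meromorphically to the right and preserves its rapid decrease. The pole at $0$ is at most simple, and the other poles lie in $\{\mu,3\mu,\dots\}+1+\mathbb N$. In particular, $\tau$ is holomorphic for $0<\operatorname{Re}s<1+\mu$.

Inversion on $\operatorname{Re}s=\frac14$ now gives a solution of $\mathcal MU=D$. The residue of $\widehat U$ at $0$ does not depend on $\vartheta$. Shifting the contour in both directions therefore shows that $U\in\mathcal I$, with degrees in $-\{\mu,3\mu,\dots\}-\mathbb N$.

**Step 4: general data.** If $\Lambda(\mathcal ME^+)$ were zero, Step 3 would give a homogeneous solution $E^+-U$, which contradicts Step 1. So we can choose $A$ such that $\Lambda(D-A\mathcal ME^+)=0$ and apply Step 3. ∎

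**Lemma 3.6: exceptional angles.** *Let $\mu=n\in\mathbb N$. Then $Q=\sum_{l=0}^nQ_l\,\rho^l\cos l(\alpha-\vartheta)$ solves $\mathcal MQ=0$, its highest term is $\phi_n$, and*
$$\beta\int_0^\infty\rho^{m+1}\,\partial_\rho P\,\partial_\rho Q\,\big|_{\vartheta=\alpha}\,\mathrm d\rho=-\frac\pi2\,c.\tag{3.5}$$
*Moreover, if $\mathcal M(AE^++U)=0$ with $U\in\mathcal I$, then $A=0$, whatever the degrees of $U$.*

*Proof:* Let $d$ be a positive odd multiple of $n$. Then $\cos d\alpha=\sin(d-n)\alpha=0$, and $\cos l\alpha\ne0$ for $d-n\le l<d$. So the recursion (1.5), run from $l=d$ down to $l=d-n+1$, gives a polynomial solution with highest term $\pm\phi_d$. For $d=n$, this solution is $Q$.

If the highest term of $U$ has degree at least $n$, it is a multiple of one of these $\phi_d$. After subtracting finitely many polynomial solutions, Proposition 3.5 gives $A=0$.

Finally, $\int_0^\infty\rho^{m+l}\partial_\rho P(\rho,\alpha)\,\mathrm d\rho=-(m+l)!\,\Pi(m+l)$ by Proposition 3.4. With (1.4), this gives (3.5). ∎

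## 4 Construction of the asymptotic expansion

In this section we fix an index $k$. We build a formal solution with a unit incoming wave at $z_k$ and no incoming wave at the other contact points.

### 4.1 Inductive construction of the fields

We treat $\lambda=\ln\varepsilon$ as an indeterminate, and apply the results of Section 3 to each coefficient of a polynomial in $\lambda$. For $\varphi\in\mathcal A_d[\lambda]$, let $\varphi^\sharp$ be obtained by replacing $r^d$ with $\rho^d$ and $\ln r$ with $\ln\rho+\lambda$. Thus $\varphi(r,\vartheta)=\varepsilon^d\varphi^\sharp(\rho,\vartheta)$. This substitution is invertible and commutes with $\mathcal N$ and the $\mathcal L_l$.

The ansatz is $\sum\varepsilon^pu_p$ away from the contact points and $\sum\varepsilon^qU_q$ near each of them. By convention, an object vanishes when one of its indices $p,q$ is not in $\mathbb P$.

**Proposition 4.1.** *There exist far fields $u_p\in\mathcal O[\lambda]$ and, at each $z_j$, near fields*
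$$U_q=\mathbf 1_{\{j=k,\,q=0\}}E^-+A^{kj}_qE^++\widetilde U_q,\qquad A_q^{kj}\in\mathbb C[\lambda],\quad\widetilde U_q\in\mathcal I[\lambda],$$
*and singularities $\varphi_{p,q}\in\mathcal A_{q-p}[\lambda]$, such that*
$$u_p=-\partial_yu_{p-1}\ \text{ on }F,\qquad\quad\mathcal MU_q=-\sum_{l\ge1}\mathcal L_lU_{q-l},\tag{4.1}$$
$$u_p\sim\sum_{q\in\mathbb P}\varphi_{p,q}\ \text{ as }r\to0,\qquad\quad\widetilde U_q\sim\sum_{p\in\mathbb P}\varphi^\sharp_{p,q}\ \text{ as }\rho\to\infty.\tag{4.2}$$

*Proof:* When (4.2) is inserted in the equations of $u_p$ or in those of $U_q$, the terms of degree $q-p$ give the same relation:
$$\mathcal N\varphi_{p-1,q}+\sum_{l\ge0}\mathcal L_l\varphi_{p,q-l}=0.\tag{4.3}$$
Let $t\in\mathbb P$, and assume that all fields of index less than $t$ are built. Then $\varphi_{p,q}$ is defined, and (4.3) holds, whenever $\min(p,q)<t$.

**Step 1: near fields.** Let $\Psi=\chi_\infty\sum_{p<t}\varphi^\sharp_{p,t}$, and add $E^-$ to it if $j=k$ and $t=0$. The triple
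$$D=-\mathcal M\Psi-\sum_{l\ge1}\mathcal L_lU_{t-l}$$
is admissible, and its degrees lie in $t-\mathbb P$. By (4.3), its terms of positive degree vanish. We define $U_t$ by adding to $\Psi$ the solution given by Proposition 3.5. Its expansion defines $\varphi_{p,t}$ for $p\in\mathbb P$, $p\ge t$, and (4.3) now holds for $q=t$.

**Step 2: far field.** Let $\Psi_j=\sum_{q\le t}\varphi_{t,q}$ and $g=-\partial_yu_{t-1}$. By (4.3), the assumption of Proposition 3.1 is satisfied. That proposition gives $u_t$, whose expansion defines $\varphi_{t,q}$ for $q\in\mathbb P$, $q>t$. ∎

### 4.2 The first non-zero terms

At an exceptional angle, we have $\mathcal L_l=0$ for $0<l<m$. The next lemma describes the first effect of the bending of the wall.

**Lemma 4.2.** *At an exceptional angle, assume $U_{q'}=0$ for all $q'<q$. Let $U^*=U_{q+m}-\beta\rho^m\eta\,\partial_\vartheta U_q$.*

- *If $U_q=BP$, then $[Q,U^*]\to-\frac\pi2cB$ as $\rho\to\infty$.*
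- *If $U_q=BQ$, then $[P,U^*]\to-\frac\pi2cB$ as $\rho\to\infty$.*

*Proof:* We have $\mathcal MU_q=0$ and $\mathcal MU_{q+m}=-\mathcal L_mU_q$. Since $\theta=\vartheta+\beta r^m\eta+O(r^{m+1})$, the first component of $\mathcal L_mU_q$ is equal to that of $-\mathcal L_0(\beta\rho^m\eta\,\partial_\vartheta U_q)$. So $U^*$ is harmonic. It also satisfies the free surface condition.

In the variables $(r,\vartheta)$, the wall operator is $(1+r^2\Theta'^2)\partial_\vartheta-r^2\Theta'\partial_r$. Hence, at $\vartheta=\alpha$,
$$\partial_\vartheta U^*=\beta\rho^m\big(m\rho\partial_\rho U_q-\partial_\vartheta^2U_q\big)=\beta\rho\,\partial_\rho\big(\rho^{m+1}\partial_\rho U_q\big).$$
For $Z\in\{P,Q\}$, Green's formula gives
$$[Z,U^*](\rho)=-\beta\int_0^\rho Z\,\partial_t\big(t^{m+1}\partial_tU_q\big)\big|_{\vartheta=\alpha}\,\mathrm dt.$$
In both cases $P$ is one of the factors, and it decreases rapidly on the wall. We integrate by parts and use (3.5). ∎

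**Proposition 4.3.** *We have $A_0^{kk}=e^{2\mathrm i\delta_k}$. For $j\neq k$, we have $A_q^{kj}=0$ if $q<\nu_k+\nu_j$, and*
$$A^{kj}_{\nu_k+\nu_j}=2\pi\mathrm i\,e^{\mathrm i(\delta_k+\delta_j)}\,\gamma_{kj}\,c_kc_j.$$

*Proof:* By Proposition 3.5, $U_0=2e^{\mathrm i\delta_k}P$ at $z_k$. This gives $A_0^{kk}$.

Let $p_0\le\infty$ be the smallest index such that $u_{p_0}\ne0$. By (4.2), the degrees of $\widetilde U_q$ are at most $q-p_0$. By induction on $q$, Proposition 3.5 gives
$$U_q=0\ \text{ at }z_j,\qquad\text{for }j\ne k\text{ and }q<p_0+\mu_j.\tag{4.4}$$
If $p_0$ is finite, then $u_{p_0}$ vanishes on $F$ and has positive degrees at every $z_j\neq z_k$. By Proposition 3.1,
$$u_{p_0}\text{ has a degree}\le-\mu_k\text{ at }z_k.\tag{4.5}$$

**Step 1: the first far field.** We claim that
$$p_0\ge\nu_k\qquad\text{and}\qquad u_{\nu_k}=2e^{\mathrm i\delta_k}c_k\,G_k.$$
We work at $z_k$. Suppose first that $\mu\notin\mathbb N$. The degrees of $u_p$ are at least $-p$, so (4.5) gives $p_0\ge\mu$. By Proposition 3.4, the lowest term of $u_\mu$ is $\varphi_{\mu,0}=2e^{\mathrm i\delta}c\,\phi_{-\mu}$.

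Now let $\mu=n$. The expansion of $\widetilde U_0$ is zero. Suppose that $U_q\ne0$ for some $q\in(0,m)$, and take the smallest such $q$. Then $\mathcal MU_q=0$, so Proposition 3.5 gives $q-p_0\ge n$. All the degrees of $u_{p_0}$ are then positive, which contradicts (4.5).

Thus $\varphi_{p,q}=0$ for $q<m$, and (4.5) gives $p_0\ge m+n=\nu$. The degrees of $\widetilde U_m$ are therefore at most $-n$, and those of $u_\nu$ are at least $-n$. By (4.3), $\varphi_{\nu,m}=c'\phi_{-n}$ for some $c'$. We apply Lemma 4.2 with $q=0$. Since $[Q,U^*]\to-\frac\pi2c'$ by Lemma 3.3 and (2.1), we get $c'=2e^{\mathrm i\delta}c$.

In both cases, $u_{\nu_k}-2e^{\mathrm i\delta_k}c_kG_k$ vanishes by item 2 of Proposition 3.1. This proves the claim.

**Step 2: the wave created at $z_j\ne z_k$.** Let $q_1=\nu_k+\mu_j$ and $B=2e^{\mathrm i\delta_k}c_k\gamma_{kj}$. By (4.4) and Step 1, $U_q=0$ for $q<q_1$. Moreover $\mathcal MU_{q_1}=0$, and $\widetilde U_{q_1}$ is equal to $B\phi_{\mu_j}$ plus terms of lower degree.

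If $\mu_j\notin\mathbb N$, Green's formula gives $[P,U_{q_1}]=0$. Letting $\rho\to\infty$ and using Lemma 3.3, we obtain
$$\frac{\mathrm i}2e^{-\mathrm i\delta_j}A^{kj}_{\nu_k+\nu_j}=-\frac\pi2c_jB.\tag{4.6}$$

If $\mu_j\in\mathbb N$, then $U_{q_1}=BQ$ by Proposition 3.5. For $q<q_1+m$ we have $\mathcal MU_q=0$, so $A_q^{kj}=0$ by Lemma 3.6. We apply Lemma 4.2 with $q=q_1$. As $\widetilde P$ decreases rapidly, Lemma 3.3 gives $[P,U^*]\to\frac{\mathrm i}2e^{-\mathrm i\delta_j}A^{kj}_{q_1+m}$. So (4.6) holds again.

Equation (4.6) is the announced formula. ∎

## 5 Error estimates

We first define the wave amplitudes of an exact solution and show that they control it. We then compare them with the formal amplitudes by Green's formula.

Fix $M$ such that $\Sigma$ and the corner neighborhoods lie in $\{|z|<M-3\}$. Let $W_M=W\cap\{|z|<M\}$ and $\|u\|=\|u\|_{H^1(W_M)}$. Constants are independent of $u$ and of $K\ge1$.

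### 5.1 Wave amplitudes of an exact solution

**Lemma 5.1.** *Let $I\subset F$ be a closed interval, possibly unbounded. There exists $d>0$ such that every solution of (1.1) can be written on $I\times[0,d]$ as*
$$u=\big(A_+e^{\mathrm iKx}+A_-e^{-\mathrm iKx}\big)e^{-Ky}+w,\qquad|A_\pm|+|\nabla^lw|\le C_l\|u\|\quad\text{for all }l\in\mathbb N,$$
*with $w(x,0)\to0$ at infinity. Moreover $|u|\le C\|u\|$ for $|z|\ge M-1$.*

*Proof:* We use the classical reduction $H=u+\varepsilon\partial_yu$ [Lew46, Sto47]. This function is harmonic and vanishes on $F$, so it extends across $F$ by odd reflection. For $|z|>M-3$ it is odd, harmonic and bounded at infinity, hence a series in the $\operatorname{Im}z^{-l}$, $l\ge1$.

Since $\|H\|_{L^2(W_M)}\le2\|u\|$, we deduce that $|H|\le C\|u\|/|z|$ for $|z|\ge M-2$. For $d$ small, we also get
$$|\nabla^lH|\le C_l\langle x\rangle^{-2}\|u\|\quad\text{on }I\times[-d,d].$$

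Let $w_0(x,y)=K\int_{-d}^ye^{-K(y-t)}H(x,t)\,\mathrm dt$. Integration by parts shows that $w_0$ satisfies the same bounds on $I\times[0,d]$, and that
$$\Delta w_0=Ke^{-K(y+d)}(\partial_yH-KH)(x,-d).$$
Since $w_0+\varepsilon\partial_yw_0=H$, we have $u-w_0=\omega(x)e^{-Ky}$, with
$$\omega''+K^2\omega=Ke^{-Kd}(KH-\partial_yH)(x,-d).$$

We solve this equation by variation of constants from one end of $I$, choosing the infinite end if there is one. The particular solution tends to $0$ at that end, and it is exponentially small in $K$ together with its derivatives. This gives the decomposition. The bound on $A_\pm$ follows because the Dirichlet integral of the wave part over a fixed rectangle is comparable to $K(|A_+|^2+|A_-|^2)$.

Finally, let $|z|\ge M-1$ and $y\ge d$. Move up from $z$ to the first point $z'$ where $y=d$ or $|z'|=M-1$. There $|u(z')|\le C\|u\|$, by the decomposition or by interior estimates. The equation $u+\varepsilon\partial_yu=H$ on this segment gives $|u(z)|\le\max(|u(z')|,\sup|H|)$. ∎

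Two choices of $I$ in the same component of $F$ give amplitudes that differ by $O(K^{-\infty})\|u\|$, because the difference of the wave parts has bounded derivatives of all orders.

In each component, we fix $I$ as the set of points at distance at least $r_0/4$ from the contact points. On the component adjacent to $z_j$, we write the wave part as
$$a_je^{-\mathrm iX-Y}+b_je^{\mathrm iX-Y},\qquad X=(-1)^jK(x-x_j),\quad Y=Ky.$$
This defines $a,b\in\mathbb C^J$. For $j=1$ and $j=J$, these are the exact amplitudes at infinity.

### 5.2 Uniform stability

**Proposition 5.2.** *For $K$ large enough, every solution of (1.1) satisfies $\|u\|\le C\sqrt K\,(|a|+|b|)$.*

The proof rules out concentration at the contact points with a multiplier of Rellich–Maz'ya type, cf. [KuzMazVai02].

*Proof:* Otherwise there are solutions $u_n$ with $K_n\to\infty$, $\|u_n\|=1$ and $\sqrt{K_n}\,(|a|+|b|)\to0$.

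**Step 1: the weak limit.** Up to a subsequence, $u_n\rightharpoonup u_\infty$ in $H^1(W_M)$. The functions $H_n$ of Lemma 5.1 have the same limit in $L^2(W_M)$. By their bounds, $u_\infty$ vanishes on $F$ and extends to a harmonic function in $W$ with finite Dirichlet integral. It satisfies the Neumann condition on $\Sigma$, so $u_\infty=0$.

Thus $u_n\to0$ in $L^2(W_M)$. The $u_n$ are harmonic and uniformly bounded for $|z|\ge M-1$, so they also tend to $0$ in $C^1$ on compact subsets of $W$.

**Step 2: away from the contact points.** Near the other points of $\Sigma$, Caccioppoli's inequality gives $\nabla u_n\to0$ in $L^2$.

Near a point of $F$, we use Lemma 5.1. The wave part tends to $0$ in $H^1$, and its trace is $o(K_n^{-1/2})$. The remainder $w_n$ tends to $0$ in $C^1$ by compactness, and $K_nw_n=-\partial_yw_n$ on $F$. Hence, for any compact set $\mathcal C$ that contains no contact point,
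$$\int_{W\cap\mathcal C}|\nabla u_n|^2+K_n\int_{F\cap\mathcal C}|u_n|^2\to0.\tag{5.1}$$

**Step 3: near a contact point.** Let $\chi(r)\geq0$ be smooth, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. The vector field
$$\xi=\chi(r)\Big(r\partial_r+\frac{r\Theta'(r)}{\Theta(r)}\,\theta\,\partial_\theta\Big)$$
is tangent to $F$ and $\Sigma$, and its Jacobian matrix is $D\xi=\mathrm{Id}+O(r)$. Testing (1.1) with $\xi\cdot\nabla\bar u_n$ gives
$$K_n\int_F(r\chi)'\,|u_n|^2=\int_W\Big(\operatorname{div}\xi\,|\nabla u_n|^2-2\operatorname{Re}\,\nabla\bar u_n\cdot D\xi\,\nabla u_n\Big).\tag{5.2}$$
To justify this at the vertex, replace $\xi$ with $(1-\chi(r/t))\,\xi$, whose Jacobian is bounded uniformly in $t$, and let $t\to0$.

The right-hand side of (5.2) is bounded by $C\int_{r<r_0}r|\nabla u_n|^2$. This tends to $0$, by (5.1) and $\|u_n\|=1$. Using (5.1) on the support of $\chi'$, we get $K_n\int_F\chi|u_n|^2\to0$.

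Testing (1.1) with $\chi\bar u_n$ then gives $\int_W\chi|\nabla u_n|^2\to0$. Therefore $\|u_n\|\to0$, which is a contradiction. ∎

### 5.3 Estimate of the residual

Let $t^N_{kj}=\sum_{q\le N}\varepsilon^qA_q^{kj}(\ln\varepsilon)$. Near $z_j$, we set $\mathcal E_j=\mathbf 1_{\{j=k\}}E^-+t_{kj}^NE^+$, $\chi_j=\chi(r)$ and $\chi_{j,\varepsilon}=\chi(r/\sqrt\varepsilon)$. The approximate solution is
$$v=\Big(1-\sum_j\chi_{j,\varepsilon}\Big)\sum_{p\le N}\varepsilon^pu_p+\sum_j\Big(\chi_{j,\varepsilon}\sum_{q\le N}\varepsilon^q\widetilde U_q+\chi_j\mathcal E_j\Big).$$

**Lemma 5.3.** *For $N\geq1$, we have $\Delta v=\sum_j[\Delta,\chi_j]\mathcal E_j+f$, where $f$ is supported in $W_M$ and*
$$\|f\|_{L^{3/2}(W)}+\|\partial_nv\|_{L^\infty(\Sigma)}+\big\|\langle x\rangle^2(Kv+\partial_yv)\big\|_{L^\infty(F)}=O(\varepsilon^{N/2-2}).$$

*Proof:* We omit powers of $|\ln\varepsilon|$.

*Near zone, $r\le r_0\sqrt\varepsilon$.* By (4.1),
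$$(\mathcal L+\varepsilon\mathcal N)\sum_{q\le N}\varepsilon^qU_q=\sum_{q\le N}\varepsilon^q\Big(\mathcal L-\sum_{l\le N-q}\mathcal L_l\Big)U_q,$$
where the operators act in the variable $r$. By (4.2), $\varepsilon^q\widetilde U_q=O((r+\varepsilon)^q)$. So the first two components of this triple are $O(r\,\varepsilon^{(N-1)/2})$, and the third is zero.

*Matching zone, $r\asymp\sqrt\varepsilon$.* By (4.2), both $\sum_{p\le N}\varepsilon^pu_p$ and $\sum_{q\le N}\varepsilon^q\widetilde U_q$ are equal to
$$\sum_{p,q\le N}\varepsilon^p\varphi_{p,q}+O(\varepsilon^{N/2}).$$
Their difference therefore contributes $O(\varepsilon^{N/2-1})$ to the residuals.

*Far zone, $r\geq r_0\sqrt\varepsilon$.* The far fields are harmonic and satisfy the Neumann condition, and $\chi_j\Delta\mathcal E_j=O(\varepsilon^\infty)$. Since $u_p=O(r^{-p})$, we have on $F$
$$v+\varepsilon\partial_yv=\sum_{N-1<p\le N}\varepsilon^{p+1}\partial_yu_p=O\big(\varepsilon^{N/2}\langle x\rangle^{-2}\big).\qquad∎$$

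### 5.4 The relation between the amplitudes

**Theorem 5.4.** *For $K$ large enough, every solution of (1.1) satisfies $\|u\|\le C\sqrt K\,|a|$ and, for all $k$ and $N$,*
$$\Big|b_k-\sum_jt_{kj}^N\,a_j\Big|\le C_NK^{-N}|a|.$$

*Proof:* Green's formula gives
$$\int_Wu\,\Delta v-\int_\Sigma u\,\partial_nv+\int_Fu\,(Kv+\partial_yv)=0.$$
The vertices do not contribute, because $\nabla v=O(r^{\sigma-1})$ there. Infinity does not contribute either: for fixed $K$, we have $v=O(|z|^{-1})$, $\nabla v=O(|z|^{-2})$, $u=O(1)$ and $\nabla u=O(\langle y\rangle^{-1})$.

By Lemmas 5.1 and 5.3 and the Sobolev and trace embeddings, we obtain
$$\sum_j\int_Wu\,[\Delta,\chi_j]\mathcal E_j=O(K^{2-N/2})\|u\|.$$

In the $j$-th integral, the region $y\ge d$ is exponentially small. For $y\le d$ we use Lemma 5.1. The remainder $w$ contributes $O(K^{-\infty})\|u\|$, by repeated integration by parts in $x$. So we may replace $u$ with $u'=a_jE^-+b_jE^+$. By Lemma 3.3,
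$$\int_Wu'\,[\Delta,\chi_j]\mathcal E_j=\int_0^{r_0}\chi'(r)\,[u',\mathcal E_j]\,\mathrm dr=-\mathrm i\big(t_{kj}^Na_j-\mathbf 1_{\{j=k\}}b_j\big)+O(K^{-\infty})\|u\|.$$
Therefore
$$b_k=\sum_jt^N_{kj}a_j+O(K^{2-N/2})\|u\|.\tag{5.3}$$

The $t_{kj}^N$ are bounded as $K\to\infty$, by Proposition 4.3. So (5.3) with $N=6$ and Proposition 5.2 give $\|u\|\le C\sqrt K|a|$ for large $K$. To conclude, we apply (5.3) at order $2N+5$ and discard the terms with $q>N$. ∎

## 6 Proof of the main results

### 6.1 Proof of Theorem 1.2

Condition (1.2) means
$$a_1=e^{-\mathrm iKL},\qquad a_2=0,\qquad R=e^{-\mathrm iKL}b_1,\qquad T=e^{-\mathrm iKL}b_2.$$
Theorem 5.4 gives the uniqueness, and also
$$e^{2\mathrm iKL}R=t_{11}^N+O(K^{-N}),\qquad e^{2\mathrm iKL}T=t_{21}^N+O(K^{-N}).$$
The leading terms are given by Proposition 4.3.

Existence follows from the coupling method of Jami and Lenoir [JamLen78], which we recall. Let $\mathcal G$ be the outgoing inverse of $\Delta$ in the half-plane with the free surface condition, given by the classical source potential [KuzMazVai02, Chapter 1]. Let $\psi$ be a smooth radial function, equal to $0$ for $|z|\le M-2$ and to $1$ for $|z|\ge M-1$. Set $\mathcal Ku=\mathcal G([\Delta,\psi]u)$ and $u^{\rm inc}=e^{\mathrm iKx-Ky}$.

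We consider (1.1) in $W_M$, with the condition
$$(\partial_n+\mathrm i)(u-\mathcal Ku-u^{\rm inc})=0\quad\text{on }|z|=M.$$
Since $\mathcal K$ is smoothing near this arc, the problem is Fredholm of index zero in $H^1(W_M)$.

If $u$ solves it, then $\psi u-\mathcal Ku-u^{\rm inc}$ solves a homogeneous impedance problem in the half-disc, so it vanishes. Hence $u$ extends by $\mathcal Ku+u^{\rm inc}$ to a solution in $W$. When $u^{\rm inc}$ is replaced by $0$, this extension has $a=0$, so it vanishes for large $K$. The Fredholm alternative then gives existence. ∎

### 6.2 Proof of Theorem 1.3

**Step 1: reduction to a determinant.** The assumption on $u$ means $a_1=b_1=a_4=b_4=0$. By Theorem 5.4,
$$t^N_{k2}\,a_2+t_{k3}^N\,a_3=O(K^{-N})|a|\qquad\text{for }k=1,4.$$
For $N$ large, Proposition 4.3 shows that the determinant of this system is a non-zero constant times
$$K^{-\nu_1-\nu_2-\nu_3-\nu_4}\big(\gamma_{12}\gamma_{43}-\gamma_{13}\gamma_{42}+o(1)\big).$$
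If $\gamma_{12}\gamma_{43}\ne\gamma_{13}\gamma_{42}$, then taking $N>\nu_1+\dots+\nu_4$ gives $a=0$ for large $K$, and so $u=0$.

**Step 2: the determinant does not vanish.** Suppose it does. Then some non-trivial real combination $G$ of $G_2$ and $G_3$ is $o(r^{\mu_j})$ at both $z_1$ and $z_4$.

Map $W$ conformally onto the upper half-plane so that $z_3$ goes to $\infty$. The other contact points go to $\zeta_4<\zeta_1<\zeta_2$. By the boundary conditions, $(\partial_\zeta G)^2$ is real on the real axis, so it extends by reflection.

By (3.1), $\partial_\zeta G$ is $O(|\zeta-\zeta_j|^{1/2})$ at $\zeta_1$ and $\zeta_4$, it is $O(|\zeta-\zeta_2|^{-3/2})$ at $\zeta_2$, and it is $O(|\zeta|^{-1/2})$ at infinity. Liouville's theorem gives
$$2\,\partial_\zeta G=C_0\,h(\zeta)\,(\zeta_2-\zeta)^{-3/2},\qquad h(\zeta)=\sqrt{(\zeta-\zeta_1)(\zeta-\zeta_4)}.$$

We integrate along the Neumann segment $(\zeta_1,\zeta_2)$, starting from $G(\zeta_1)=0$:
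$$G(\zeta)=2C_0\,h(\zeta)(\zeta_2-\zeta)^{-1/2}-2C_0\int_{\zeta_1}^\zeta h'(t)(\zeta_2-t)^{-1/2}\,\mathrm dt.$$
By (3.1), the expansion of $G$ at $\zeta_2$ has no constant term. Hence $C_0\int_{\zeta_1}^{\zeta_2}h'(t)(\zeta_2-t)^{-1/2}\,\mathrm dt=0$.

Since $h'>0$ on this segment, $C_0=0$ and $G=0$. This is impossible, because $G$ is singular at $z_2$ or $z_3$. ∎

## 7 Conclusion and perspectives

The reflection and transmission coefficients of a surface-piercing cylinder have expansions at any order, for every Lipschitz section that is smooth near the waterline. The leading term of $T$ factors into two explicit local constants and one positive constant that depends on the global shape. The same expansion excludes short trapped waves between two bodies, under the assumptions of Theorem 1.3.

It remains open whether the sum in (1.4) can vanish for some $n,m\ge2$. Finite depth, oblique incidence and three-dimensional bodies are not covered here.

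## References

[Alk77] G. Alker, The scattering of short surface waves by a cylinder, *J. Fluid Mech.* 82 (1977).

[Bau26] C. Baudet, PhD thesis, arXiv:2610.13680 (2026), Chapters 3–5.

[Ehr87] U. T. Ehrenmark, Far field asymptotics of the two-dimensional linearised sloping beach problem, *SIAM J. Appl. Math.* 47 (1987).

[Hol64] R. L. Holford, Short surface waves in the presence of a finite dock I, II, *Proc. Cambridge Philos. Soc.* 60 (1964).

[JamLen78] A. Jami, M. Lenoir, A variational formulation for exterior problems in linear hydrodynamics, *Comput. Methods Appl. Mech. Engrg.* 16 (1978).

[Kon67] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obshch.* 16 (1967).

[KozMazRos97] V. Kozlov, V. Maz'ya, J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities*, AMS, 1997.

[KurKoy03] N. Kurokawa, S. Koyama, Multiple sine functions, *Forum Math.* 15 (2003).

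[KuzMazVai02] N. Kuznetsov, V. Maz'ya, B. Vainberg, *Linear Water Waves: A Mathematical Approach*, Cambridge University Press, 2002.

[Lep68] F. G. Leppington, On the scattering of short surface waves by a finite dock, *Proc. Cambridge Philos. Soc.* 64 (1968).

[Lep72–73] F. G. Leppington, On the radiation and scattering of short surface waves, Parts 1–3, *J. Fluid Mech.* 56 (1972) and 59 (1973).

[LevParPolShe22] M. Levitin, L. Parnovski, I. Polterovich, D. A. Sher, Sloshing, Steklov and corners: asymptotics of sloshing eigenvalues, *J. Anal. Math.* 146 (2022).

[Lew46] H. Lewy, Water waves on sloping beaches, *Bull. Amer. Math. Soc.* 52 (1946).

[MaiOcqTuc26] D. Maity, V. Ocqueteau, M. Tucsnak, Scattering of water waves in presence of a partially immersed obstacle, arXiv:2611.14215 (2026).

[McI96] M. McIver, An example of non-uniqueness in the two-dimensional linear water wave problem, *J. Fluid Mech.* 315 (1996).

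[Pet52] A. S. Peters, Water waves over sloping beaches and the solution of a mixed boundary value problem for $\Delta\phi-k^2\phi=0$ in a sector, *Comm. Pure Appl. Math.* 5 (1952).

[Pom92] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[Rui97] S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, *J. Math. Phys.* 38 (1997).

[Sto47] J. J. Stoker, Surface waves in water of variable depth, *Quart. Appl. Math.* 5 (1947).

[Urs61] F. Ursell, The transmission of surface waves under surface obstacles, *Proc. Cambridge Philos. Soc.* 57 (1961).
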